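# A short proof of the Fourier–Jacobi expansion of cusp forms on Sp(2,ℝ)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Previous results.** For holomorphic Siegel cusp forms of degree two, the Fourier–Jacobi expansion is classical [EZ]. Ikeda [I] studied the theta decomposition without holomorphy, and Hirano [Hi] computed the relevant spherical functions. Narita [N, Theorem 6.2] gave the expansion $F=\sum_m F_m$ of a general cusp form. His theorem expresses

- $F_0$ by Whittaker functions,
- the non-cuspidal part $F_m^c$ of $F_m$ by Eisenstein–Poincaré series of Whittaker functions, with undetermined constants $b_{m,\alpha}(F)$,
- the cuspidal part $F_m^0$ by Fourier–Jacobi type spherical functions.

His is the only proof I know. It uses the theory of the continuous spectrum of the Jacobi group, and a two-part "working assumption" that is checked for each family of representations by solving differential equations.

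One step of that proof is incomplete. In [N, §6.3 (II-1)] it is shown that $F_m^c$ vanishes if it is orthogonal to the Eisenstein–Poincaré series, and it is inferred that $F_m^c$ lies in their span. This does not follow, because those series themselves depend on $F_m$.

**What is new.**

1. One elementary lemma handles all the Whittaker terms. The first working assumption, on degenerate Whittaker functions, is removed, together with the differential equations of [N, §4.2].
2. The formula for $F_m^c$ is reduced to one identity on the upper half-plane (Proposition 3). No theory of the continuous spectrum of the Jacobi group is needed.
3. The constants $b_{m,\alpha}(F)$ are determined, and they do not depend on $F$. They equal $1/(4D)$, where $D$ is the square of the denominator of $\alpha/2m$.

The printed statement needs two small corrections and a summation convention, because its Eisenstein–Poincaré series need not converge absolutely (§6). These are set out in §2.

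Besides the decay of cusp forms, the proof quotes three standard results: the discrete decomposition of Jacobi cusp forms, the theta transformation law, and the Selberg–Roelcke spectral theorem. Each is stated below. No result of [N] is used.

## 2. The statement

### Groups

Let $G=Sp(2,\mathbb R)\subset GL_4(\mathbb R)$, $K=G\cap O(4)$ and $e(x)=e^{2\pi ix}$. Put
$$u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\quad X=\begin{pmatrix}x_1&x_2\\x_2&x\end{pmatrix},\quad \ell(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix},\quad \ell_t=\ell\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
Let $N_S=\{u(X)\}$ and $N_0=\{u(X)\ell_t\}$. The Heisenberg group $N_J\subset N_0$ is given by $x=0$, and its centre $Z_J$ is the $x_1$-axis.

Embed $SL_2$ through the second and fourth coordinates. Put $G_J=N_J\rtimes SL_2(\mathbb R)$, $\Gamma_\infty=\left(\begin{smallmatrix}1&\mathbb Z\\0&1\end{smallmatrix}\right)$, and $a_J=\ell(\operatorname{diag}(a_1,1))$ for $a_1>0$. On $G_J$ we use the coordinates and Haar measure
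$$r=u(X)\,\ell_t\,\ell(\operatorname{diag}(1,\sqrt y))\,k_\theta,\qquad z=x+iy,\qquad dr=\frac{dX\,dt\,dy\,d\theta}{2\pi y^2},$$
where $k_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)\in SL_2(\mathbb R)$.

Let $\pi$ be an irreducible admissible representation of $G$ with a $K$-type $\tau$ of multiplicity one. Let $F$ be a cusp form of weight $\tau^*$ for $Sp(2,\mathbb Z)$ that generates $\pi$. Vector-valued functions such as $F$ are treated coordinatewise.

All right derivatives of $F$ are bounded. Also, for fixed $a_J$ and every $B>0$,
$$|F(ra_J)|\ll_B y^{-B}.\tag{1}$$
Indeed, $F$ decreases rapidly on Siegel's fundamental domain, where $\det\operatorname{Im}$ is maximal in its orbit, and $\det\operatorname{Im}(ra_J\cdot i1_2)=a_1^2y$.

### Fourier coefficients

For a unipotent $\mathbb Q$-subgroup $N$ and a unitary character $\psi$ trivial on $N(\mathbb Z)$, put
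$$F_\psi(g)=\int_{N(\mathbb Z)\backslash N}F(vg)\overline{\psi(v)}\,dv,$$
with total mass one. We use the following notation.

- $F_m$ corresponds to the character $e(mx_1)$ of $Z_J$.
- $F_S$ corresponds to the character $e(\operatorname{tr}SX)$ of $N_S$.
- $F_{\xi_0,\xi_3}$ corresponds to the character $\psi_{\xi_0,\xi_3}=e(\xi_0t+\xi_3x)$ of $N_0$.

For $m\ne0$, write $m=m_0q^2$ with $m_0$ squarefree and $q\ge1$. Put
$$S_\lambda=m\binom1\lambda(1\ \ \lambda),\qquad P_\lambda=\binom{-\lambda}1(1\ \ \lambda),\qquad \delta_\lambda=\ell\begin{pmatrix}0&1\\1&\lambda\end{pmatrix}.$$
The singular half-integral matrices with upper left entry $m$ are the $S_\lambda$ with $\lambda\in q^{-1}\mathbb Z$. In Narita's notation, $\lambda=\alpha/2m$. Let $D_\lambda$ be the square of the denominator of $\lambda$.

The matrix $\delta_\lambda^{-1}\ell_t\delta_\lambda=\ell(1+tP_\lambda)$ is integral exactly when $t\in D_\lambda\mathbb Z$. For $n\in D_\lambda^{-1}\mathbb Z$, let $F_{S_\lambda,n}$ be the coefficient for the character $v\mapsto\psi_{n,m}(\delta_\lambda v\delta_\lambda^{-1})$ of $\delta_\lambda^{-1}N_0\delta_\lambda$. It is a left translate of a Whittaker function.

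Integrating over $N_S$ first shows that $F_{S_\lambda,n}(g)$ is the $n$-th Fourier coefficient of the periodic function $t\mapsto F_{S_\lambda}(\ell(1+tP_\lambda)g)$. This is Narita's definition.

His Eisenstein–Poincaré series is
$$E_\lambda(\Psi)(r)=\sum_{\gamma\in\Gamma_\lambda\backslash G_J(\mathbb Z)}\Psi(\gamma r),\qquad \Gamma_\lambda=Z_J(\mathbb Z)\bigl(G_J(\mathbb Z)\cap\ell_\lambda^{-1}\{u(X):x_1=0\}\ell_\lambda\bigr).$$
Here $\Gamma_\lambda=\{u(X)\in N_S(\mathbb Z):2\lambda x_2+\lambda^2x\in\mathbb Z\}$, so
$$[N_S(\mathbb Z):\Gamma_\lambda]=D_\lambda.\tag{2}$$

### Jacobi cusp forms and spherical functions

Let $\mathcal H_m$ be the subspace of $L^2(G_J(\mathbb Z)\backslash G_J)$ with central character $e(mx_1)$. Its cuspidal subspace $\mathcal H_m^0$ consists of the $\phi$ with $\phi_{S_\lambda}=0$ for all $\lambda\in q^{-1}\mathbb Z$ [BS, Proposition 4.2.6].

The space $\mathcal H_m^0$ is a Hilbert direct sum, with finite multiplicities, of irreducible representations $\rho=\rho_{m,\pi_1}=\pi_1\otimes\omega_m$ [BS, Theorems 2.6.1 and 4.3.1]. Here $\pi_1$ is a genuine representation of $\widetilde{SL}_2(\mathbb R)$, and $\omega_m$ is the Schrödinger–Weil representation.

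The function $F_m(\cdot\,a_J)$ is bounded, so it lies in $\mathcal H_m$. Let $F_m^0(\cdot\,a_J)$ be its projection to $\mathcal H_m^0$, and put $F_m^c=F_m-F_m^0$.

Let $\mathcal J_\rho$ be the space of restrictions to $\tau$ of maps in $\operatorname{Hom}_{(\mathfrak g,K)}(\pi,C^\infty\operatorname{Ind}_{G_J}^G\rho)$ that decrease rapidly as $a_1\to\infty$. Narita's second working assumption is that $\dim\mathcal J_\rho\le1$. Under it, let $W_{\pi_1}$ span $\mathcal J_\rho$. For a basis $\{\phi_{\pi_1}^{(i)}\}$ of $\operatorname{Hom}_{G_J}(\rho,\mathcal H_m^0)$, put
$$F_{m,i}^{(\pi_1)}(ra_J)=\bigl((\phi_{\pi_1}^{(i)}\otimes1)W_{\pi_1}(a_J)\bigr)(r).$$

To compare with [N], let $\tau$ have highest weight $(\Lambda_1,\Lambda_2)$. Take the bases $w_l,u_j^m,v_k^*$ of $\pi_1,\omega_m,\tau^*$ with $k_\theta$-weights $l,\ j,\ -k-\Lambda_2$. Since $k_\theta$ commutes with $a_J$, the vector $W_{\pi_1}(a_J)$ has total weight zero. Expanding it gives Narita's expression
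$$F_{m,i}^{(\pi_1)}(ra_J)=\sum_{l=-j+k+\Lambda_2}c_{j,k}^{(\pi_1)}(a_J)\,\phi_{\pi_1}^{(i)}(w_l\otimes u_j^m)(r)\otimes v_k^*.$$

### The theorem

**Theorem.**

**(a)** With absolute convergence,
$$F_0(g)=\sum_{\xi_0\ge1,\ \xi_3\ne0}\ \sum_{\gamma\in\Gamma_\infty\backslash SL_2(\mathbb Z)}F_{\xi_0,\xi_3}(\gamma g).$$

**(b)** For $m\ne0$, with the series summed by Hecke's method,
$$F_m^c(ra_J)=\sum_{\lambda\in q^{-1}\mathbb Z/\mathbb Z}\ \sum_{0\ne n\in D_\lambda^{-1}\mathbb Z}\frac1{4D_\lambda}\,E_\lambda\bigl(F_{S_\lambda,n}(\cdot\,a_J)\bigr)(r).$$

**(c)** Let $m\neq0$, and suppose that $\dim\mathcal J_\rho\le1$ for all $\rho=\rho_{m,\pi_1}$. There are constants $b_{m,i}^{(\pi_1)}(F)$ such that, in $L^2$ and locally uniformly in $r$,
$$F_m^0(ra_J)=\sum_{\pi_1}\sum_i b_{m,i}^{(\pi_1)}(F)\,F_{m,i}^{(\pi_1)}(ra_J).$$

Adding (b) and (c) gives Narita's formula for $F_m$.

**Hecke's method** means the following. Multiply the term indexed by $(\lambda,n,\gamma)$ by $y(\gamma r)^w$. The resulting series $\mathcal E_w$ converges absolutely and locally uniformly for large $\operatorname{Re}w$. Its Hecke sum is $\Phi\in\mathcal H_m$ if, for every test function $\phi'$, the pairing $\langle\mathcal E_w,\phi'\rangle$ continues meromorphically to $\operatorname{Re}w>0$ and tends to $\langle\Phi,\phi'\rangle$ as $w\to0^+$.

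The test functions are the smooth compactly supported elements of $\mathcal H_m$ with finitely many components in the theta expansion (5) below. They are dense, so $\Phi$ is unique.

If the original series converges absolutely in $L^1_{\rm loc}$, its Hecke sum is its ordinary sum. This follows by dominated convergence from $y(\gamma r)\le\max(y,1/y)$. The same holds if it converges absolutely after the sum over $n$ has been carried out.

**The two corrections.**

- In [N], the sum in (a) runs over both signs of $\xi_0$. That sum equals $2F_0$, because $-1_2\notin\Gamma_\infty$ and $F_{-\xi_0,\xi_3}(g)=F_{\xi_0,\xi_3}((-1_2)g)$.
- In [N], the period lattice is described both by the integrality condition used above and as $(2m/\alpha)^2\mathbb Z$. The second description is correct only when $\alpha\mid2m$.

## 3. The Whittaker terms

**Lemma 1.**

(i) Let $\delta\in Sp(2,\mathbb Q)$, $N=\delta^{-1}N_0\delta$ and $\psi(v)=\psi_{\xi_0,\xi_3}(\delta v\delta^{-1})$. If $\xi_0\xi_3=0$, then $F_\psi=0$.

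(ii) For any $N$ and $\psi$, any $Y\in\operatorname{Lie}N$ and any integer $B\ge0$,
$$|d\psi(Y)|^B\,|F_\psi(g)|\le C_{F,B}\,\|\operatorname{Ad}(g^{-1})Y\|^B.$$

*Proof.* (i) The character is trivial on $\delta^{-1}N_J\delta$ or on $\delta^{-1}N_S\delta$. Each is the unipotent radical of a rational parabolic subgroup. Integrate over it first and use cuspidality.

(ii) Differentiate $\psi(\exp sY)F_\psi(g)=F_\psi(g\exp(s\operatorname{Ad}(g^{-1})Y))$ $B$ times at $s=0$, and use the boundedness of the right derivatives of $F$. ∎

**Proof of (a).** This is the argument of Piatetski-Shapiro and Shalika. Expand $F_0$ in a Fourier series on $N_J/Z_J$, with coordinates $(t,x_2)$. The constant term vanishes by cuspidality.

Every other character is uniquely $e(\xi_0(dt-cx_2))$, with $\xi_0\ge1$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash SL_2(\mathbb Z)$. This character is $v\mapsto e(\xi_0t(\gamma v\gamma^{-1}))$. Its coefficient at $g$ is therefore the coefficient of $e(\xi_0t)$ at $\gamma g$. Expanding the latter in $x$ gives $\sum_{\xi_3}F_{\xi_0,\xi_3}(\gamma g)$, and the term $\xi_3=0$ vanishes by Lemma 1(i).

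For convergence, put $R=c^2+d^2$. Apply Lemma 1(ii) first with $\operatorname{Ad}(\gamma^{-1})Y$ in a fixed basis of $\operatorname{Lie}N_J$, and then with $Y$ along the $x$-axis. This bounds $|F_{\xi_0,\xi_3}(\gamma g)|$ by $O((\xi_0^2R)^{-8})$ and by $O((R/\xi_3)^4)$. The geometric mean $\xi_0^{-8}\xi_3^{-2}R^{-2}$ is summable. ∎

**Convergence of $\mathcal E_w$.** Write $r=u(X)\ell(A)k_\theta$ with $A=\left(\begin{smallmatrix}1&t\sqrt y\\0&\sqrt y\end{smallmatrix}\right)$, and put $\eta=\sqrt y(t+\lambda)$. Then
$${}^tAS_\lambda A=S_\eta,\qquad A^{-1}P_\lambda A=y^{-1/2}P_\eta.$$
To estimate $|F_{S_\lambda,n}(ra_J)|$ we may take $X=0$. Apply Lemma 1(ii) to the generators of $s\mapsto u(sA\,{}^tA)$ and $s\mapsto\ell(1+sP_\lambda)$. This gives the bounds $O((1+\eta^2)^{-6})$ and $O((1+\eta^2)^4n^{-4}y^{-2})$. Hence
$$|F_{S_\lambda,n}(ra_J)|\ll n^{-2}y^{-1}(1+\eta^2)^{-1}.$$

The cosets $N_S(\mathbb Z)\backslash G_J(\mathbb Z)$ are represented by $\ell_h\gamma$, with $h\in\mathbb Z$ and $\gamma\in\Gamma_\infty\backslash SL_2(\mathbb Z)$. Summing the bound over $n$ and $h$ gives $O(y^{-1}+y^{-3/2})$. Since $\sum_\gamma(\operatorname{Im}\gamma z)^s$ converges for $s>1$, the series $\mathcal E_w$ converges absolutely and locally uniformly for $\operatorname{Re}w>5/2$.

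By Fourier inversion and Lemma 1(i), $\sum_{n\ne0}F_{S_\lambda,n}=F_{S_\lambda}$. Put $\phi=F_m(\cdot\,a_J)$. Using (2), we obtain
$$\mathcal E_w(r)=\frac14\sum_{\lambda\in q^{-1}\mathbb Z/\mathbb Z}\ \sum_{\gamma\in N_S(\mathbb Z)\backslash G_J(\mathbb Z)}(y^w\phi_{S_\lambda})(\gamma r).\tag{3}$$

## 4. The cuspidal term

**Proof of (c).** A change of basis only changes the constants. By Schur's lemma we may therefore take the $\phi_{\pi_1}^{(i)}$ to be isometries with orthogonal images. Then
$$F_m^0(\cdot\,a_J)=\sum_{\pi_1,i}(\phi_{\pi_1}^{(i)}\otimes1)W_{\pi_1,i}(a_J),\qquad W_{\pi_1,i}(g):=(\phi_{\pi_1}^{(i)*}\otimes1)F_m(\cdot\,g).\tag{4}$$

Let $F'$ lie in the $(\mathfrak g,K)$-module generated by $F$. Its derivatives are bounded, so $g\mapsto F'_m(\cdot\,g)$ is a smooth map $G\to\mathcal H_m$. Hence
$$F'\longmapsto\bigl(g\mapsto\phi_{\pi_1}^{(i)*}F'_m(\cdot\,g)\bigr)$$
is a $(\mathfrak g,K)$-map from $\pi$ to $C^\infty\operatorname{Ind}_{G_J}^G\rho$. Its restriction to $\tau$ is $W_{\pi_1,i}$.

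For $Y\in\operatorname{Lie}Z_J$ we have $\operatorname{Ad}(ra_J)^{-1}Y=a_1^{-2}Y$. Lemma 1(ii) gives $F'_m(ra_J)=O(a_1^{-2B})$ for all $B$, uniformly in $r$. Thus $W_{\pi_1,i}\in\mathcal J_\rho$, and so $W_{\pi_1,i}=b_{m,i}^{(\pi_1)}(F)W_{\pi_1}$.

The projections in (4) commute with right derivatives on $G_J$. The series therefore converges in $L^2$ with all derivatives, and hence locally uniformly by Sobolev's lemma. In particular, $F_m^0$ and $F_m^c$ are smooth in $r$. ∎

## 5. The non-cuspidal term

### 5.1 Reduction to the upper half-plane

Let $h_j$, $j\ge0$, be the real orthonormal Hermite functions with $h_0(\eta)$ proportional to $e^{-2\pi|m|\eta^2}$. For $\lambda\in\frac1{2m}\mathbb Z/\mathbb Z$, put
$$\vartheta_{j,\lambda}(r)=y^{1/4}\sum_{\nu\in\lambda+\mathbb Z}h_j(\sqrt y(t+\nu))\,e(\operatorname{tr}S_\nu X).$$

Expand $\phi\in\mathcal H_m$ in a Fourier series in $x_2$. By invariance under $\ell_1$, the coefficient of $e(\operatorname{tr}S_\nu X)$ depends on $(\nu,t)$ only through $\nu\bmod1$ and $t+\nu$. Expanding it in Hermite functions and in $\theta$ gives
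$$\phi(r)=\sum_{\kappa\in\mathbb Z,\ j\ge0}\ \sum_\lambda f^{\kappa j}_\lambda(z)\,e^{i\kappa\theta}\,\vartheta_{j,\lambda}(r).\tag{5}$$

The theta transformation law ([Sh, §1, Proposition 1.6]; see also [EZ, §5]) says that for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$,
$$\vartheta_{j,\lambda}(\gamma r)=e^{i\operatorname{sgn}(m)(j+1/2)\arg(cz+d)}\sum_\mu\Omega_{\lambda\mu}(\gamma)\,\vartheta_{j,\mu}(r).$$
The matrix $\Omega(\gamma)$ is unitary, and for $c>0$,
$$\Omega_{\lambda\mu}(\gamma)=\frac{e(-\operatorname{sgn}(m)/8)}{\sqrt{2|m|c}}\sum_{\nu\in(\lambda+\mathbb Z)/c\mathbb Z}e\Bigl(\frac{m(a\nu^2-2\nu\mu+d\mu^2)}c\Bigr).\tag{6}$$

So invariance of $\phi$ under $SL_2(\mathbb Z)$ means that each component $f=(f_\lambda^{\kappa j})_\lambda$ satisfies
$$f(\gamma z)=J(\gamma,z)f(z),\qquad J(\gamma,z)=e^{ik\arg(cz+d)}\,\overline{\Omega(\gamma)},\qquad k=\kappa-\operatorname{sgn}(m)(j+\tfrac12).$$
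The case $\gamma=-1_2$ says that $f$ takes values in $V=\{v:v_{-\lambda}=(-1)^{\kappa+j}v_\lambda\}$.

Write $\langle f,f'\rangle=\int_{SL_2(\mathbb Z)\backslash\mathbb H}(f,f')\,y^{-2}dx\,dy$. Then (5) identifies $\mathcal H_m$ with the Hilbert direct sum of these $L^2$-spaces, and
$$\langle\phi,\phi'\rangle=\frac12\sum_{\kappa,j}\langle f^{\kappa j},f'^{\kappa j}\rangle.\tag{7}$$
The factor $\frac12$ appears because $-1_2$ shifts $\theta$ by $\pi$.

The element $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $f_\lambda$ by $e(-m\lambda^2)$. Its fixed space $V_0\subset V$ therefore consists of the vectors supported on $q^{-1}\mathbb Z/\mathbb Z$. The constant term $f^\circ(y)$ is the projection of $\int_0^1f(x+iy)\,dx$ to $V_0$. For $\lambda\in q^{-1}\mathbb Z$, (5) gives
$$\phi_{S_\lambda}(r)=e(\operatorname{tr}S_\lambda X)\sum_{\kappa,j}(f^{\kappa j})^\circ_\lambda(y)\,e^{i\kappa\theta}\,y^{1/4}h_j(\sqrt y(t+\lambda)).$$
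Thus $\phi$ is cuspidal exactly when all its components have zero constant term.

Now take $\phi=F_m(\cdot\,a_J)$. By linearity we may use a test function $\phi'$ with a single nonzero component $g$. Let $f$ be the corresponding component of $\phi$. It is continuous, and it decreases rapidly as $y\to\infty$ by (1) and Bessel's inequality. Unfolding (3) and integrating over $X$, $t$ and $\theta$ gives
$$\langle\mathcal E_w,\phi'\rangle=\tfrac14I_w(f,g),\qquad I_w(f,g):=\int_0^\infty(f^\circ(y),g^\circ(y))\,y^{w-2}\,dy.\tag{8}$$

### 5.2 An identity for constant terms

For $v\in V_0$ and $\operatorname{Re}s>1$, let
$$E(s,v)(z)=\sum_{\gamma\in\pm\Gamma_\infty\backslash SL_2(\mathbb Z)}(\operatorname{Im}\gamma z)^s\,J(\gamma,z)^{-1}v.$$
We use the Selberg–Roelcke theorem for finite-dimensional unitary multiplier systems of real weight ([R, Part II]; see also [He]).

**(S1)** The series $E(s,v)$ continues meromorphically in $s$. It has polynomial growth in $y$, locally uniformly in $s$ away from the poles. Moreover
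$$E(s,v)^\circ=y^sv+y^{1-s}M(s)v,\qquad E(s,v)=E(1-s,M(s)v).$$
On $\operatorname{Re}s=\frac12$ there are no poles, and $M(s)\in\operatorname{End}V_0$ is unitary.

**(S2)** There is an orthogonal decomposition $L^2=L^{\rm cusp}\oplus L^{\rm res}\oplus L^{\rm cont}$. Here $L^{\rm cusp}=\{f:f^\circ=0\}$. The space $L^{\rm res}$ is spanned by the residues of the $E(s,v)$ at finitely many simple poles $\sigma\in(\frac12,1]$.

**(S3)** For rapidly decreasing $f$, define $\hat f(t)\in V_0$ by $(\hat f(t),v)=\langle f,E(\frac12+it,v)\rangle$. Then, with convergence in $L^2$,
$$f^{\rm cont}=\lim_{T\to\infty}\frac1{4\pi}\int_{-T}^TE(\tfrac12+it,\hat f(t))\,dt,\qquad \|f^{\rm cont}\|^2=\frac1{4\pi}\int_{\mathbb R}|\hat f(t)|^2dt.$$

The space $L^{\rm res}$ can be nonzero here, because it contains theta series of weight $\pm\frac12$. We treat it first, by twisting with Dirichlet characters. This device is familiar from Huxley's work on congruence subgroups; see [Sc] for the Weil representation.

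**Lemma 2.** Let $\Theta\in L^{\rm res}$, and let $g$ be continuous and rapidly decreasing. Then $I_w(\Theta,g)$ continues meromorphically from $\operatorname{Re}w>1$ to $\mathbb C$, with value $\langle\Theta,g\rangle$ at $w=0$.

*Proof.* Regard elements of $V_0$ as functions on $\mathbb Z/q$. Integrate $E(s,v)$ over $x$ and insert (6). For $\operatorname{Re}s>1$ this gives $M(s)=\sum_{c\ge1}\beta_c(s)K_c$, with scalars $\beta_c(s)$ and
$$\begin{aligned}(K_cv)(\mu)&=\sum_{d,\nu}e\Bigl(\frac{m_0(d^{-1}\nu^2-2\nu\mu+d\mu^2)}c\Bigr)v(\nu)\\&=\sum_{d,\zeta}e\Bigl(\frac{m_0d\zeta^2}c\Bigr)v(d(\mu+\zeta)).\end{aligned}$$
Here $\nu,\zeta\in\mathbb Z/cq$ and $d\in(\mathbb Z/cq)^\times$. Letting $d$ run modulo $cq$ instead of $c$ only changes $\beta_c$. The second line is the substitution $\nu=d(\mu+\zeta)$.

The space $V_0$ is spanned by the vectors
$$v_{\xi,\chi}(\mu)=\sum_{u\in(\mathbb Z/q)^\times}\chi(u)\,e(u\xi\mu/q),$$
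where $\xi\in\mathbb Z/q$ and $\chi$ is a character modulo $q$ with $\chi(-1)=(-1)^{\kappa+j}$. Insert such a vector into $K_c$, and let $u$ also run over $(\mathbb Z/cq)^\times$. The bijective substitution $u'=ud$, $d'=d/u'^2$, $\zeta'=u'\zeta$ makes the sum factor as
$$\Bigl(\sum_{d',\zeta'}\bar\chi(d')\,e\Bigl(\frac{m_0d'\zeta'^2}c+\frac{\xi\zeta'}q\Bigr)\Bigr)\Bigl(\sum_{u'}\bar\chi(u')\,e(u'\xi\mu/q)\Bigr).$$
So for $v=v_{\xi,\chi}$ and $v'=v_{\xi,\bar\chi}$, we have $M(s)v=\varphi(s)v'$ with a *scalar* meromorphic function $\varphi$.

By linearity, assume $\Theta=\operatorname{Res}_{s=\sigma}E(s,v)\ne0$. Then $\Theta^\circ=Cy^{1-\sigma}v'$, where $C=\operatorname{Res}_\sigma\varphi$. Since $\Theta$ is not cuspidal, $C\ne0$. Unfolding and the functional equation give
$$I_w(\Theta,g)=C\,\langle E(1-\sigma+w,v'),g\rangle=\frac C{\varphi(\sigma-w)}\,\langle E(\sigma-w,v),g\rangle.$$
The right side is meromorphic and tends to $\langle\Theta,g\rangle$ as $w\to0$. ∎

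**Proposition 3.** Let $f$ and $g$ be continuous and rapidly decreasing. Then $I_w(f,g)$ continues meromorphically from $\operatorname{Re}w>1$ to $\operatorname{Re}w>0$, and
$$\lim_{w\to0^+}I_w(f,g)=2\,\langle f-f^{\rm cusp},g\rangle.$$

The factor $2$ reflects the classical relation $\mathrm{CT}\circ\mathrm{Eis}=1+M$; compare [DW].

*Proof.* Write $f^\circ=A+p$, with $A=(f^{\rm cont})^\circ$ and $p=(f^{\rm res})^\circ$. Likewise write $g^\circ=A'+p'$.

The functional equation and unitarity give $M(\frac12+it)\hat f(t)=\hat f(-t)$. When we take constant terms in (S3), the two terms of $E^\circ$ therefore contribute equally:
$$A(y)=\frac1{2\pi}\int_{\mathbb R}\hat f(t)\,y^{1/2+it}\,dt.$$
By Plancherel's theorem for the Mellin transform, $A,A'\in L^2(y^{-2}dy)$ and
$$\int_0^\infty(A,A')\,y^{-2}dy=2\,\langle f^{\rm cont},g^{\rm cont}\rangle.\tag{9}$$

Now use the identity
$$(f^\circ,g^\circ)=(p,g^\circ)+(f^\circ,p')+\bigl[(A,A')-(p,p')\bigr],$$
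and integrate against $y^{w-2}dy$. By Lemma 2, each of the first two terms continues meromorphically and contributes $\langle f^{\rm res},g^{\rm res}\rangle$ at $w=0$.

The bracket decreases rapidly as $y\to\infty$, because all the other terms do. Its integral over $[1,\infty)$ is therefore entire in $w$. The integral of $(A,A')$ over $(0,1]$ is holomorphic for $\operatorname{Re}w>0$ and continuous at $w=0$, by dominated convergence.

Finally, $(p,p')$ is a finite linear combination of powers $y^\beta$ with $0\le\beta<1$. For each of them,
$$\int_0^1y^{\beta+w-2}dy=\frac1{\beta+w-1},$$
and the value of the right side at $w=0$ is $-\int_1^\infty y^{\beta-2}dy$. So the contributions of $(p,p')$ from $(0,1]$ and from $[1,\infty)$ cancel at $w=0$. The bracket thus contributes exactly (9).

The total is $2\langle f^{\rm res},g^{\rm res}\rangle+2\langle f^{\rm cont},g^{\rm cont}\rangle$, as claimed. ∎

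**Proof of (b).** By (8), Proposition 3 and (7),
$$\lim_{w\to0^+}\langle\mathcal E_w,\phi'\rangle=\tfrac12\langle f-f^{\rm cusp},g\rangle=\langle F_m^c(\cdot\,a_J),\phi'\rangle.$$
This completes the proof of the theorem. ∎

## 6. The series in (b) need not converge absolutely

This section is not used in the proof. It explains why (b) requires a summation convention.

**Proposition 4.** Let $m=\pm1$. Suppose that $F_{1,m}\ne0$ and that $F$ is a Hecke eigenform at some prime $p$. Then, for some $a_J$, the series in (b) converges absolutely at no point $r$.

*Proof.* Only $\lambda=0$ occurs. For $n=p^h$, the Casselman–Shalika formula [CS] gives
$$F_{S_0,n}(g)=n^{-2}A_n\,F_{S_0,1}\bigl(\ell(\operatorname{diag}(1,n))g\bigr).$$
Here $A_{p^h}$ is the trace of the Satake parameter $t_p\in SO_5(\mathbb C)$ on harmonic polynomials of degree $h$. Thus
$$\sum_{h\ge0}A_{p^h}T^h=\frac{1-T^2}{\det(1-Tt_p)}.$$
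The denominator has at least three zeros in $|T|\le1$, counted with multiplicity. So the quotient has a pole there, and $\sum_h|A_{p^h}|=\infty$.

Since $G=G_J\{a_J\}K$, we can choose $a_J$ with $F_{S_0,1}(\cdot\,a_J)\ne0$. The stabilizer in $G_J$ of the row vector $e_4=(0,0,0,1)$ is $N_S$. Hence $|F_{S_0,1}(ra_J)|=\Psi(e_4r)$, where $\Psi$ is continuous and has a positive lower bound on some ball in $\{0\}\times\mathbb R^3$.

As $\gamma$ runs over $N_S(\mathbb Z)\backslash G_J(\mathbb Z)$, the vector $e_4\gamma$ runs over all integral vectors $(0,c,*,d)$ with $\gcd(c,d)=1$. Counting these in a dilated ball gives, for large $n=p^h$,
$$\sum_\gamma|F_{S_0,n}(\gamma ra_J)|=n^{-2}|A_n|\sum_\gamma\Psi(e_4\gamma r/n)\gg n\,|A_n|.$$
The sum over $n$ diverges. ∎

I make no claim about conditional convergence of the unregularized series in any particular order.
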